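\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Emb}[1]{p\textsc{-Emb}(#1)}
\newcommand{\Col}[1]{p\textsc{-Col}(#1)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title{\bf Subdivision Simulates Color:\\
The Embedding Conjecture for Subdivided Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe conjectured that deciding whether a pattern graph from a class $\cH$ is a subgraph of a given host is W[1]-hard whenever $\cH$ has unbounded treewidth. We prove this for subdivided patterns. The conjecture holds for every recursively enumerable class whose members are obtained from arbitrary graphs by replacing all edges with paths of a common length $q\ge7$. The underlying graphs may have any degrees and any structure. The same is true for nearly uniform long subdivisions and for all sufficiently long subdivisions. More generally, we prove hardness for every class whose treewidth remains unbounded when its short paths of degree-two vertices are contracted. These results come from one deterministic reduction of linear size from the colored problem, which leaves the given pattern unchanged. The reduction also yields unconditional lower bounds for bounded-depth circuits and a four-way classification of uniform subdivisions of connected graphs of minimum degree at least three. We do not settle the conjecture for all classes.
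\end{abstract}

\section{Introduction}

The \emph{embedding problem}, or subgraph isomorphism problem, asks whether a pattern graph $H$ is isomorphic to a subgraph of a host graph $G$. Finding a clique, a long path or a matching are special cases, and they behave very differently. As the pattern is usually much smaller than the host, it is natural to take its size as the parameter and to ask which patterns can be found in time $g(|H|)\cdot|G|^{O(1)}$. We write $\Emb{\cH}$ for the parameterized problem in which the pattern comes from a class $\cH$.

Plehn and Voigt~\cite{PV} showed that $\Emb{\cH}$ is fixed-parameter tractable if $\cH$ has bounded treewidth; see also~\cite{AYZ}. Grohe~\cite{Grohe} conjectured the converse.
\begin{quote}
\emph{Embedding conjecture.} If $\cH$ is recursively enumerable and has unbounded treewidth, then $\Emb{\cH}$ is W[1]-hard.
\end{quote}
The corresponding statement is a theorem for the \emph{colored} problem, in which each pattern vertex must be placed in its own prescribed part of the host. The difficulty lies in removing the colors. Without them, the pattern may fold onto a few parts of the host and so avoid the instance that the host was built to encode.

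\subsubsection*{Known results.}
Folding is impossible if the pattern is a core, that is, if all its endomorphisms are automorphisms. More generally, hardness follows from~\cite{Grohe} when the cores of the patterns have unbounded treewidth. This says nothing about bipartite patterns, whose core is a single edge. Lin~\cite{Lin} proved hardness for complete bipartite graphs, a case that had long been open. Chen, Grohe and Lin~\cite{CGL} proved it for the class of all grids and the class of all walls. They use a general criterion that requires the patterns to have suitable rigid skeletons. Complete classifications are known for induced embeddings~\cite{CTW} and for counting embeddings~\cite{CM-count}.

Colors can also be removed by attaching gadgets to the pattern, as in~\cite{BS,CPS}. For the conjecture this is not allowed, since the class of patterns is given.

\subsection{Contributions}

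We prove the conjecture for subdivisions of arbitrary graphs, under conditions on the lengths of the subdividing paths alone. We describe the results here and give the full statements in Sections~\ref{sec:colors} and~\ref{sec:class}.

\subsubsection*{A dichotomy for subdivided patterns.}
The \emph{$q$-subdivision} of a graph is obtained by replacing every edge with a path of length $q$. Let $\cH$ be a recursively enumerable class each of whose members is one of the following:
\begin{itemize}\itemsep=0pt
\item[(a)] the $q$-subdivision of some graph, where $q\ge7$ may vary with the graph;
\item[(b)] a subdivision of some graph with $m$ edges into paths of arbitrary lengths that are at least $24m$;
\item[(c)] a subdivision of some graph of minimum degree at least three into paths of arbitrary lengths between $q$ and $5q/4$, for some $q\ge50$.
\end{itemize}
We show that $\Emb{\cH}$ is fixed-parameter tractable if $\cH$ has bounded treewidth and is W[1]-hard otherwise (Corollary~\ref{cor:dichotomy}). For instance, the $8$-subdivisions of any recursively enumerable class of unbounded treewidth form a hard class, although they are all bipartite. It also follows that the conjecture holds for every class that is closed under subdividing edges.

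\subsubsection*{Patterns with short threads.}
Only part of the pattern needs to be subdivided. A \emph{thread} is a maximal path of degree-two vertices in the 2-core, together with its ends. List the distinct thread lengths of a component of the 2-core as $\lambda_1<\lambda_2<\cdots$, and call a thread of length $\lambda_i$ \emph{short} if $\lambda_i<24i$. We prove hardness whenever the treewidth remains unbounded after all short threads are contracted (Corollary~\ref{cor:short}). The contracted parts are arbitrary.

This is also the limit of our results. They give nothing for patterns of minimum degree at least three, and they do not subsume the theorems of~\cite{Lin,CGL}.

\subsubsection*{Circuits and logarithmic space.}
The reduction increases the size of an instance only by a factor depending on the pattern, and it can be made a projection. Hence the lower bound of Li, Razborov and Rossman~\cite{LRR} for the colored problem carries over. Detecting a fixed pattern $H$ of type (a), (b) or (c) with bounded-depth circuits requires size $N^{\Omega(\tw(H)/\log\tw(H))}$ on $N$-vertex hosts (Corollary~\ref{cor:ac0}). Chen and M\"uller's classification of homomorphism problems~\cite{CM} carries over as well, to uniform subdivisions of connected graphs of minimum degree at least three (Corollary~\ref{cor:fine}).

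\subsubsection*{The method.}
As in~\cite{Grohe,CGL}, we build a host from copies of pieces of the pattern. An embedding then projects to an endomorphism of the pattern, which we show to be an automorphism. Copying a path of degree-two vertices once for every allowed pair of values is also part of the construction in~\cite{CGL}.

What is different is the place where these copies meet. They do not meet at the ends of the thread but at two interior vertices, which we call \emph{ports}. Every copy of a branch vertex therefore has exactly the degree of the original. The ports are placed so that a thread starting at such a copy cannot be routed along a longer thread. On the periodic part of the endomorphism the threads are permuted, and a permutation that never increases length preserves it. This step resembles Ne\v{s}et\v{r}il's theorem~\cite{Nes} that a locally injective endomorphism of a finite connected graph is an automorphism. To get it started, we must exclude that all branch vertices eventually move onto ports. For this we orient the shortest threads by an optimal coloring, as in the Gallai--Roy theorem, and show that such a move would save a color.

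\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$.

\subsection{Graphs}

Graphs are finite and simple. An \emph{embedding} is an injective homomorphism. The length $|W|$ of a walk $W$ is its number of edges. A walk is \emph{reduced} if it never traverses an edge and then immediately traverses it back. We refer to~\cite{Diestel} for treewidth, denoted $\tw$, and to~\cite{CM} for pathwidth and tree depth.

The \emph{2-core} of a graph is its largest subgraph of minimum degree at least two. An embedding of $H$ into $G$ maps the 2-core of $H$ into the 2-core of $G$. A component of $H$ that contains a cycle consists of one component of the 2-core, with a possibly trivial tree attached at each vertex.

A \emph{web} is a connected graph of minimum degree at least two that is not a cycle. The \emph{webs of $H$} are the components of its 2-core that are not cycles.

Let $C$ be a web. Its \emph{branch vertices} are those of degree at least three. A \emph{thread} is either a path between two branch vertices whose inner vertices have degree two, or a cycle containing exactly one branch vertex. A thread of the second kind is a \emph{loop}, and its branch vertex counts as both of its ends. The threads partition the edges of $C$. A \emph{dart} is a thread traversed from one end to the other, viewed as a walk. Each thread, including a loop, gives two darts, and the darts starting at a branch vertex correspond bijectively to the edges at that vertex. We write $\Lambda(C)$ for the set of thread lengths.

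\subsection{Problems}

We use the standard notions of parameterized complexity~\cite{FG}. An instance of $\Emb{\cH}$ is a pair $(H,G)$ with $H\in\cH$, the parameter is $|H|$, and the question is whether $H$ embeds into $G$.

An \emph{$F$-instance} $I$, for a graph $F$, consists of a finite set $D_u$ for every vertex $u$ and a relation $R_{uv}\subseteq D_u\times D_v$ for every edge $uv$, where $R_{vu}$ is the inverse of $R_{uv}$. A \emph{solution} chooses $x_u\in D_u$ for all $u$ such that $(x_u,x_v)\in R_{uv}$ for all edges $uv$. Put $\|I\|=1+\sum_u|D_u|+\sum_{uv}|R_{uv}|$. The colored problem $\Col{\cF}$ asks, given $F\in\cF$ and an $F$-instance, whether there is a solution. Its parameter is $|F|$.

\begin{theorem}\label{thm:known}
Let $\cF$ be a recursively enumerable class of graphs.
\begin{enumerate}\itemsep=0pt
\item If $\cF$ has bounded treewidth, then $\Emb{\cF}$ is fixed-parameter tractable \textup{\cite{PV,AYZ}}.
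\item If $\cF$ has unbounded treewidth, then $\Col{\cF}$ is \textup{W[1]}-hard under fpt-reductions \textup{\cite{Grohe}; see \cite[Section~3]{CGL}}.
\end{enumerate}
\end{theorem}

\section{Admissible lengths}\label{sec:lengths}

This section isolates the arithmetic that the reduction needs (Section~\ref{sec:def}) and gives three situations in which it is available (Section~\ref{sec:suff}). Throughout, $C$ is a web, $\Lambda=\Lambda(C)$, and $\lambda=\min\Lambda$.

\subsection{Definitions and basic properties}\label{sec:def}

We will split a thread of length $\ell$ into two short end pieces and a middle piece. The lengths of the end pieces are called offsets.

\begin{definition}\label{def:scheme}
Let $L\subseteq\Lambda$. Choose an integer $c_\ell\ge3$ for every $\ell\in L\setminus\{\lambda\}$. For $\ell\in L$ define the set $O_\ell$ of \emph{offsets} and the \emph{middle length} $m_\ell$ by
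\[
O_\lambda=\{1,2\},\quad m_\lambda=\lambda-3,
\qquad\text{and}\qquad
O_\ell=\{c_\ell\},\quad m_\ell=\ell-2c_\ell\quad\text{for }\ell\ne\lambda .
\]
The choice is a \emph{scheme} for $L$ if the following hold for all $\ell,\ell'\in L$, $\alpha\in O_\ell$ and $\alpha'\in O_{\ell'}$:
\begin{itemize}\itemsep=0pt
\item[(S1)] $m_\ell>\ell/2$;
\item[(S2)] $\alpha\notin\Lambda$ and $\ell-\alpha\notin\Lambda$;
\item[(S3)] $m_\ell\ne\lambda$ and $\alpha+\alpha'\ne\lambda$;
\item[(S4)] if $\ell\ne\lambda$, then $\ell-\alpha+\alpha'\ne\lambda$.
\end{itemize}
The set $L$ is \emph{admissible} if it has a scheme.
\end{definition}

By (S1), every offset in $O_\ell$ is less than $\ell/2$ and so less than $m_\ell$. In particular, admissibility is decidable.

\begin{definition}
Let $L\subseteq\Lambda$. Two branch vertices of $C$ are in the same \emph{region} if they are connected through threads whose lengths are not in $L$. A thread is \emph{cut} if its ends lie in different regions. The graph $C[L]$ has the regions as its vertices, and two regions are adjacent if a cut thread joins them.

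An \emph{outline} of a graph $H$ is a graph $C[L]$, where $C$ is a web of $H$ and $L$ is admissible for $C$. We call $H$ \emph{well spaced} if $\Lambda(C)$ is admissible for every web $C$ of $H$.
\end{definition}

Thus $C[L]$ arises from $C$ by contracting the threads with length outside $L$, replacing the other threads by edges, and discarding loops and parallel edges. The length of a cut thread is in $L$.

\begin{proposition}\label{prop:tw}
A well-spaced graph $H$ with $\tw(H)\ge3$ has an outline of treewidth $\tw(H)$.
\end{proposition}

\begin{proof}
Treewidth at least three is unchanged by deleting vertices of degree at most one, suppressing vertices of degree two, and discarding loops and parallel edges. It is also attained on some component. So some web $C$ of $H$ has $\tw(C[\Lambda(C)])=\tw(H)$.
\end{proof}

\subsection{Sufficient conditions}\label{sec:suff}

\begin{proposition}\label{prop:adm}
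Write $\Lambda=\{\lambda_1<\lambda_2<\cdots\}$.
\begin{enumerate}\itemsep=0pt
\item If $\lambda\ge7$ and distinct elements of $\Lambda$ differ by at least $7$, then $\Lambda$ is admissible.
\item The set $\{\lambda_i\mid\lambda_i\ge24i\}$ is admissible.
\item If $\lambda\ge50$ and $\max\Lambda\le5\lambda/4$, then $\Lambda$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\lambda\ge7$, the conditions hold for $\ell=\ell'=\lambda$. Indeed, $\lambda-3>\lambda/2$, and the numbers in (S2) and (S3) are all less than $\lambda$. It remains to choose the $c_\ell$.

(1) Put $c_\ell=3$ for all $\ell\ne\lambda$. Such an $\ell$ satisfies $\ell\ge\lambda+7\ge14$, so $m_\ell=\ell-6$ exceeds both $\ell/2$ and $\lambda$. Any two offsets sum to at most $6<\lambda$. Neither $3$ nor $\ell-3$ is in $\Lambda$. Finally, $\ell-3+\alpha'>\lambda$ for every offset $\alpha'$.

(2) We treat the elements $\lambda_i$ of the set with $i\ge2$ in increasing order. Let $Q$ be the set of offsets chosen before $\lambda_i$, including $1$ and $2$ if $\lambda$ is in the set. Then $|Q|\le i$. We look for $c=c_{\lambda_i}$ with $3\le c<\lambda_i/4$, which ensures (S1). There are at least $6i-3$ candidates. The other conditions exclude the following ones.
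\begin{center}
\begin{tabular}{lll}
condition & excluded if & at most\\\hline
(S2) & $c\in\Lambda$ or $\lambda_i-c\in\Lambda$ & $2(i-1)$\\
(S3) & $\lambda_i-2c=\lambda$ or $2c=\lambda$ & $2$\\
(S3) & $c+\alpha'=\lambda$ for some $\alpha'\in Q$ & $i$\\
(S4) & $\lambda_i-c+\alpha'=\lambda$ for some $\alpha'\in Q$ & $i$\\
(S4) & $\lambda_j-c_{\lambda_j}+c=\lambda$ for a treated $\lambda_j$, $2\le j<i$ & $i-2$
\end{tabular}
\end{center}
Condition (S4) with $\ell=\ell'=\lambda_i$ is automatic. At most $5i-2$ values are excluded, and $5i-2<6i-3$ for $i\ge2$. So a choice exists.

(3) Put $c_\ell=\ell-\lambda+3$ for $\ell\ne\lambda$. Then $4\le c_\ell\le\lambda/4+3$ and $m_\ell=2\lambda-\ell-6<\lambda$. Condition (S1) reads $3\ell<4\lambda-12$, which holds because $3\ell\le15\lambda/4$ and $\lambda>48$. Both $c_\ell$ and $\ell-c_\ell=\lambda-3$ are less than $\lambda$, and so is the sum of any two offsets. This gives (S2) and (S3). For (S4), note that $\ell-c_\ell+\alpha'=\lambda$ would require $\alpha'=3$, and $3$ is not an offset.
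\end{proof}

\begin{corollary}\label{cor:examples}
The graphs of types \textup{(a)}, \textup{(b)} and \textup{(c)} in the introduction are well spaced.
\end{corollary}

\begin{proof}
In type (a), all thread lengths are multiples of $q\ge7$. In type (b), a web has at most $m$ threads, each of length at least $24m$. In type (c), the threads are exactly the subdividing paths. Apply parts (1), (2) and (3) of Proposition~\ref{prop:adm}, respectively.
\end{proof}

\section{Removing the colors}\label{sec:colors}

In this section we prove the following reduction.

\begin{theorem}\label{thm:main}
Let $F$ be an outline of a graph $H$. For every $F$-instance $I$ there is a graph $G$, with at most $\|I\|\cdot|V(H)|$ vertices and $\|I\|\cdot|E(H)|$ edges, such that the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item $I$ has a solution.
\item $H$ embeds into $G$.
\item The 2-core of $H$ embeds into $G$.
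\end{enumerate}
With parameter $|H|$, the graph $G$ is computable from $(H,F,I)$ in parameterized logarithmic space, and hence in fixed-parameter time.
\end{theorem}

Fix a web $C$ of $H$, a set $L$ with $F=C[L]$, a scheme for $L$, and an $F$-instance $I$. As before, $\Lambda=\Lambda(C)$ and $\lambda=\min\Lambda$. We first build a host for $C$ (Section~\ref{sec:host}), then describe its walks (Section~\ref{sec:walks}) and its copies of $C$ (Section~\ref{sec:rigid}). The rest of $H$ is added at the end.

\subsection{The host}\label{sec:host}

Let $K$ be the graph whose vertices are the ends of the threads of length $\lambda$, two distinct vertices being adjacent if such a thread joins them. Let $\chi$ be the chromatic number of $K$, and fix a proper coloring $\kappa:V(K)\to[\chi]$.

On each cut thread we mark two \emph{ports}, one for each end. We call that end the \emph{owner} of the port, and the distance between the two along the thread the \emph{offset} of the port.
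\begin{itemize}\itemsep=0pt
\item On a cut thread of length $\ell\ne\lambda$, both ports have offset $c_\ell$.
\item The ends of a cut thread of length $\lambda$ are adjacent in $K$. The end with the smaller color owns a port of offset $1$, and the other end owns a port of offset $2$.
\end{itemize}
The ports split a cut thread of length $\ell$ into two \emph{stubs} and a \emph{middle} of length $m_\ell$. The two stubs have total length at least $3$, so $m_\ell\ge4$ by (S1).

Delete the inner vertices of all middles from $C$. What remains has one component $C_U$ for each region $U$. The graph $B$ is defined as follows.
\begin{itemize}\itemsep=0pt
\item For each region $U$ and each $x\in D_U$, take a copy $C_U^x$ of $C_U$.
\item For each cut thread, with ends in regions $U$ and $V$, and each $(x,y)\in R_{UV}$, add a new copy of its middle. It joins the copies in $C_U^x$ and $C_V^y$ of the two ports of the thread.
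\end{itemize}
Sending each copy to its original is a homomorphism $\pi:B\to C$. We speak of \emph{branch copies} and \emph{port copies}. The following properties are immediate from the construction.
\begin{itemize}\itemsep=0pt
\item[(B1)] At a branch copy $b$, the map $\pi$ is a bijection from the edges at $b$ to the edges at $\pi(b)$.
\item[(B2)] A port copy lies on exactly one copy of a stub. Its other edges begin copies of the middle of the same thread.
\item[(B3)] All other vertices of $B$ have degree two.
\end{itemize}

A \emph{lift} of a dart $d$ is a walk in $B$ that $\pi$ maps onto $d$, vertex by vertex. If the thread of $d$ is not cut, then a lift stays inside one graph $C_U^x$. In particular, loops are never cut, so a lift of a loop is closed. If the thread is cut and a lift runs from $C_U^x$ to $C_V^y$, then $(x,y)\in R_{UV}$.

\subsection{Walks in the host}\label{sec:walks}

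Call a walk in $B$ \emph{tight} if it is reduced, has positive length, and each of its ends is a branch copy or a port copy. By (B3), a tight walk is a concatenation of copies of uncut threads, stubs and middles. Also by (B3), an embedding of $C$ into $B$ maps every branch vertex to a branch copy or a port copy. So it maps every dart to a tight walk.

The first lemma says that a thread starting at a branch copy cannot be routed along a longer thread.

\begin{lemma}\label{lem:branch}
Let $W$ be a tight walk that starts at a branch copy, and let $d$ be the dart that begins like $\pi(W)$. Suppose that $W$ ends at a branch copy or that $|W|\in\Lambda$. Then $|W|\ge|d|$, and equality holds only if $W$ is a lift of $d$.
\end{lemma}

\begin{proof}
If the thread of $d$ is not cut, then $W$ begins with a lift of $d$, and we are done. So let it be cut, with length $\ell$. Let $\alpha$ and $\beta$ be the offsets of its ports, in the order in which $d$ meets them.

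The walk $W$ begins with a stub and reaches a port copy after $\alpha$ steps. It does not stop there, since $\alpha\notin\Lambda$ by (S2). By (B2) it continues along a middle and reaches a second port copy after $\ell-\beta$ steps in total. By (S2) it does not stop there either. If it now takes the stub, then it begins with a lift of $d$. Otherwise it takes another copy of the middle, and then $|W|\ge\ell-\beta+m_\ell>\ell$.
\end{proof}

The second lemma says that a shortest thread has only one way of ending at a port copy.

\begin{lemma}\label{lem:port}
Let $W$ be a tight walk of length $\lambda$ with an end at a port copy. Then both ends of $W$ are port copies. The two corresponding ports lie on threads of length $\lambda$ and have the same offset, and their owners are adjacent in $K$.
\end{lemma}

\begin{proof}
If one end were a branch copy, then Lemma~\ref{lem:branch}, applied from that end, would make $W$ a lift of a dart. Both ends would then be branch copies. So both ends are port copies.

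By Lemma~\ref{lem:branch}, a subwalk between two visits to branch copies has length at least $\lambda$, and it would be a proper subwalk of $W$. Hence $W$ makes at most one such visit. It follows that $W$ contains no uncut thread, and that it contains either no stub or exactly two consecutive stubs. By (S1), every middle is longer than $\lambda/2$, so $W$ contains at most one middle. By (S3), $W$ is neither a single middle nor a pair of stubs. After reversing $W$ if necessary, it therefore consists of a middle followed by two stubs.

Let $W$ start at a copy of the port $z$, which has offset $\alpha$ and lies on a thread $t$ of length $\ell$. By (B2), the first stub of $W$ belongs to $t$. So after $\ell-\alpha$ steps, $W$ is at a copy of the end $u$ of $t$ that does not own $z$. It then follows a stub to a copy of a port $z'$ owned by $u$, say of offset $\alpha'$. Thus $\ell-\alpha+\alpha'=\lambda$.

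Condition (S4) gives $\ell=\lambda$, and hence $\alpha'=\alpha\in\{1,2\}$. These offsets occur only on threads of length $\lambda$. The owners of $z$ and $z'$ are the two ends of $t$, so they are adjacent in $K$.
\end{proof}

\subsection{Rigidity}\label{sec:rigid}

In the next two lemmas, $f$ is an embedding of $C$ into $B$, and $\varphi=\pi\circ f$. Then $\varphi$ is an endomorphism of $C$.

\begin{lemma}\label{lem:anchor}
There is a nonempty set $A$ of branch vertices with $\varphi(A)\subseteq A$.
\end{lemma}

\begin{proof}
Let $A$ be the union of the vertex sets of those components of $K$ that have chromatic number $\chi$. Let $K_0$ be such a component.

Suppose that $f(v)$ is a port copy for some vertex $v$ of $K_0$. Since $v$ is an end of a thread of length $\lambda$, Lemma~\ref{lem:port} shows that $\varphi(v)$ is a port of offset $\alpha\in\{1,2\}$ on a thread of length $\lambda$. By the same lemma and the connectivity of $K_0$, this holds for every vertex of $K_0$, with the same $\alpha$. Moreover, adjacent vertices of $K_0$ are sent to ports whose owners are adjacent in $K$. Therefore
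\[
w\longmapsto\kappa\big(\text{the owner of }\varphi(w)\big)
\]
is a proper coloring of $K_0$. The owner of a port of offset $1$ has a neighbor of larger color, and the owner of a port of offset $2$ has a neighbor of smaller color. So this coloring omits the color $\chi$ if $\alpha=1$, and it omits the color $1$ if $\alpha=2$. Either case contradicts the choice of $K_0$.

Hence $f$ maps all vertices of $K_0$ to branch copies. Let $d$ be a dart of length $\lambda$ starting in $K_0$. By Lemma~\ref{lem:branch} and the minimality of $\lambda$, the walk $f(d)$ is a lift of a dart $d'$ of length $\lambda$. So $\varphi$ maps $V(K_0)$ into $V(K)$. If $d$ has distinct ends, then $f(d)$ is not closed, so $d'$ has distinct ends too. Thus $\varphi$ restricts to a homomorphism from $K_0$ to $K$. Its image lies in one component of $K$, and this component has chromatic number at least $\chi$. Hence $\varphi(V(K_0))\subseteq A$.
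\end{proof}

\begin{lemma}\label{lem:rigid}
The map $\varphi$ permutes the branch vertices of $C$, and there is a permutation $\tau$ of the darts such that $f(d)$ is a lift of $\tau(d)$ for every dart $d$.
\end{lemma}

\begin{proof}
Let $P$ be the set of vertices $v$ such that $\varphi^j(v)$ is a branch vertex for all $j\ge0$, and $\varphi^j(v)=v$ for some $j\ge1$. Then $\varphi$ permutes $P$. By Lemma~\ref{lem:anchor} and finiteness, $P$ is nonempty.

Let $\mathcal D$ be the set of darts starting in $P$, and let $d\in\mathcal D$ start at $v$. Then $f(v)$ is a branch copy. Define $\tau(d)$ to be the dart that begins like $\pi(f(d))$. It starts at $\varphi(v)$, so it belongs to $\mathcal D$.

The map $\tau:\mathcal D\to\mathcal D$ is injective. For darts with the same start, this follows from (B1) and the injectivity of $f$. For darts with different starts, it holds because $\varphi$ is injective on $P$. So $\tau$ is a permutation of $\mathcal D$. Lemma~\ref{lem:branch} gives $|d|=|f(d)|\ge|\tau(d)|$ for all $d\in\mathcal D$, whereas
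\[
\sum_{d\in\mathcal D}|d|=\sum_{d\in\mathcal D}|\tau(d)|.
\]
Thus equality holds for every $d\in\mathcal D$. By Lemma~\ref{lem:branch} again, $f(d)$ is a lift of $\tau(d)$.

Write $e(d)$ for the last vertex of $d$. We have just shown that $\varphi(e(d))=e(\tau(d))$ for $d\in\mathcal D$. By induction, $\varphi^j(e(d))=e(\tau^j(d))$ for all $j\ge0$. These are all branch vertices, and $\tau^j(d)=d$ for some $j\ge1$. Hence $e(d)\in P$. So every thread with one end in $P$ has both ends in $P$. As $C$ is connected, $P$ contains all branch vertices and $\mathcal D$ contains all darts.
\end{proof}

\begin{lemma}\label{lem:web}
The web $C$ embeds into $B$ if and only if $I$ has a solution.
\end{lemma}

\begin{proof}
If $(x_U)_U$ is a solution, then the graphs $C_U^{x_U}$, together with the middles added for the pairs $(x_U,x_V)$, form a copy of $C$.

Conversely, let $f$ be an embedding, and take $\varphi$ and $\tau$ as in Lemma~\ref{lem:rigid}. For a branch vertex $v$, let $\bar v$ be the unique branch vertex with $\varphi(\bar v)=v$. If $U$ is the region of $v$, then $f(\bar v)$ lies in $C_U^{x_v}$ for a unique $x_v\in D_U$.

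Let $d$ be a dart from $v$ to $w$. Then $f(\tau^{-1}(d))$ is a lift of $d$ that runs from $f(\bar v)$ to $f(\bar w)$. If the thread of $d$ is not cut, it follows that $x_v=x_w$. So $x_v$ depends only on the region of $v$. If the thread is cut and joins the regions $U$ and $V$, it follows that $(x_v,x_w)\in R_{UV}$. Hence these values form a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The component of $H$ containing $C$ consists of $C$ with a tree $T_v$ attached at each vertex $v$. To obtain $G$, attach a new copy of $T_{\pi(b)}$ at each vertex $b$ of $B$, and add one copy of every other component of $H$. Each vertex and each edge of $H$ has at most $\|I\|$ copies in $G$, which gives the size bounds.

(1 $\Rightarrow$ 2): A solution gives a copy of $C$ in $B$ on which $\pi$ is an isomorphism. The attached trees and the other components extend it to a copy of $H$.

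(2 $\Rightarrow$ 3): This is trivial.

(3 $\Rightarrow$ 1): Suppose that $I$ has no solution. By Lemma~\ref{lem:web}, $C$ does not embed into $B$. Call a component of the 2-core of $H$ \emph{large} if $C$ embeds into it. The 2-core of $G$ is contained in the disjoint union of $B$ and the components of the 2-core of $H$ other than $C$. An embedding as in (3) maps each large component into one of these parts. That part contains a copy of $C$, so it is a large component other than $C$. Thus the union of all large components embeds into the same union with $C$ removed. This is impossible, as the latter has fewer vertices.

Finally, $C$, $L$, the scheme and $\kappa$ can be found by exhaustive search from $H$ and $F$ alone. A vertex of $G$ is named by a vertex of $H$ and at most two domain elements of $I$. Testing whether a name is valid, or whether two named vertices are adjacent, takes a constant number of look-ups in $I$. This gives the space bound.
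\end{proof}

\section{Complexity classification}\label{sec:class}

We now combine Theorem~\ref{thm:main} with known lower bounds for the colored problem.

\subsection{Classes of unbounded treewidth}

\begin{theorem}\label{thm:hard}
Let $\cH$ be a recursively enumerable class of graphs. If the outlines of its members have unbounded treewidth, then $\Emb{\cH}$ is \textup{W[1]}-hard under fpt-reductions.
\end{theorem}

\begin{proof}
The outlines of a graph can be computed. By enumerating $\cH$, we can therefore compute a sequence of pairs $(H_i,F_i)$ such that $H_i\in\cH$, the graph $F_i$ is an outline of $H_i$, and both $\tw(F_i)$ and $|V(F_i)|$ are strictly increasing in $i$.

The class $\cF=\{F_1,F_2,\dots\}$ is decidable, and $\Col{\cF}$ is W[1]-hard by Theorem~\ref{thm:known}. Given $F_i$ and an $F_i$-instance, compute $H_i$ and the graph $G$ of Theorem~\ref{thm:main}, and output $(H_i,G)$. Since $i\le|V(F_i)|$, the new parameter and the time needed to find $H_i$ are bounded by a computable function of the old parameter.
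\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\cH$ be a recursively enumerable class of well-spaced graphs, for example of graphs of types \textup{(a)}, \textup{(b)} and \textup{(c)}. If $\cH$ has bounded treewidth, then $\Emb{\cH}$ is fixed-parameter tractable. Otherwise it is \textup{W[1]}-hard.
\end{corollary}

\begin{proof}
The first statement is part of Theorem~\ref{thm:known}. The second follows from Proposition~\ref{prop:tw} and Theorem~\ref{thm:hard}. The examples are well spaced by Corollary~\ref{cor:examples}.
\end{proof}

A class closed under subdividing edges contains the $7$-subdivisions of its members, and subdividing does not decrease treewidth. So the conjecture holds for every such class.

\begin{corollary}\label{cor:short}
Let $\cH$ be recursively enumerable. In each web of each member of $\cH$, contract every thread whose length $\lambda_i$, the $i$-th smallest thread length of that web, is less than $24i$. If the resulting graphs have unbounded treewidth, then $\Emb{\cH}$ is \textup{W[1]}-hard.
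\end{corollary}

\begin{proof}
For a web $C$, the set $L=\{\lambda_i\mid\lambda_i\ge24i\}$ is admissible by Proposition~\ref{prop:adm}. The contracted web turns into $C[L]$ by suppressing vertices of degree two and discarding loops and parallel edges. So its treewidth is at most $\max\{2,\tw(C[L])\}$. Apply Theorem~\ref{thm:hard}.
\end{proof}

\subsection{Bounded-depth circuits}

For a fixed graph $H$, let $\gamma(H)$ be the infimum of all $c$ such that bounded-depth circuits of size $O(N^c)$ decide whether $H$ embeds into a given $N$-vertex graph. Define $\gamma_{\mathrm{col}}(F)$ in the same way for $F$-instances whose domains have size $n$, measuring size in terms of $n$. Li, Razborov and Rossman~\cite{LRR} proved that $\gamma_{\mathrm{col}}(F)=\Omega(\tw(F)/\log\tw(F))$, with an absolute constant.

\begin{corollary}\label{cor:ac0}
If $F$ is an outline of $H$, then $\gamma(H)\ge\gamma_{\mathrm{col}}(F)/2$. In particular, $\gamma(H)=\Omega(\tw(H)/\log\tw(H))$ for all well-spaced $H$ with $\tw(H)\ge3$.
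\end{corollary}

\begin{proof}
Fix domains of size $n$. Build the graph of Theorem~\ref{thm:main} for the instance in which all relations are complete. It has $O(n^2)$ vertices. In each copy of a middle, select one edge. Given an instance $I$, keep the selected edge of the copy for $(x,y)$ exactly when $(x,y)$ is in the relevant relation of $I$.

The resulting graph $G'$ is the graph $G$ for $I$ with some additional pendant trees. So $G'$ contains $G$ and has the same 2-core. By Theorem~\ref{thm:main}, $H$ embeds into $G'$ if and only if $I$ has a solution. Every bit of $G'$ is a constant or a bit of $I$. Circuits of size $O(N^c)$ for $H$ thus give circuits of size $O(n^{2c})$ and the same depth for $F$. The last statement follows from Proposition~\ref{prop:tw}.
\end{proof}

\subsection{Classes of bounded treewidth}

We refer to~\cite{CM} for the classes para-L $\subseteq$ PATH $\subseteq$ TREE and for pl-reductions, which are reductions in parameterized logarithmic space. We use two results from that paper. Let $\cF$ be a decidable class of graphs of bounded treewidth.
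\begin{itemize}\itemsep=0pt
\item The problem $\Col{\cF}$, written $p\textsc{-Hom}(\cF^*)$ there, is TREE-hard under pl-reductions if $\cF$ has unbounded pathwidth. It is PATH-hard if $\cF$ has unbounded tree depth.
\item The problem $\Emb{\cF}$ is in TREE. It is in PATH if $\cF$ has bounded pathwidth, and in para-L if $\cF$ has bounded tree depth (for the last statement, see also~\cite{BST}).
\end{itemize}

\begin{corollary}\label{cor:fine}
Fix $q\ge7$. Let $\cF$ be a decidable class of connected graphs of minimum degree at least three, and let $\cH$ be the class of their $q$-subdivisions. Then $\Emb{\cH}$ is
\begin{enumerate}\itemsep=0pt
\item in \textup{para-L}, if $\cF$ has bounded tree depth;
\item \textup{PATH}-complete, if $\cF$ has bounded pathwidth and unbounded tree depth;
\item \textup{TREE}-complete, if $\cF$ has bounded treewidth and unbounded pathwidth;
\item \textup{W[1]}-complete, if $\cF$ has unbounded treewidth.
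\end{enumerate}
Completeness is under pl-reductions in \textup{(2)} and \textup{(3)}, and under fpt-reductions in \textup{(4)}.
\end{corollary}

\begin{proof}
The $q$-subdivision of $F\in\cF$ is a web in which all threads have length $q$. By Proposition~\ref{prop:adm}, it has $F$ as an outline. So Theorem~\ref{thm:main} gives a pl-reduction from $\Col{\cF}$ to $\Emb{\cH}$, and the hardness statements follow.

The class $\cH$ is decidable, so $\Emb{\cH}$ is in W[1]. Subdividing raises treewidth and pathwidth by at most two. To see this, choose for each edge a bag containing its ends, and insert copies of that bag, each extended by two consecutive subdividing vertices. Tree depth grows by at most $q$, since the subdividing vertices of an edge can be hung as a path below its deeper end. The membership statements follow from the results quoted above.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

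\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM} 42(4), 1995.

\bibitem{BST} M.~Bannach, C.~Stockhusen and T.~Tantau. Fast parallel fixed-parameter algorithms via color coding. In \emph{Proc. IPEC}, 2015.

\bibitem{BS} K.~Bringmann and J.~Slusallek. Current algorithms for detecting subgraphs of bounded treewidth are probably optimal. In \emph{Proc. ICALP}, 2021. arXiv:2105.05062.

\bibitem{CM} H.~Chen and M.~M\"uller. The fine classification of conjunctive queries and parameterized logarithmic space. \emph{ACM Trans. Comput. Theory} 7(2), 2015. arXiv:1306.5424.

\bibitem{CGL} Y.~Chen, M.~Grohe and B.~Lin. The hardness of embedding grids and walls. In \emph{Proc. WG}, 2017. arXiv:1703.06423.

\bibitem{CTW} Y.~Chen, M.~Thurley and M.~Weyer. Understanding the complexity of induced subgraph isomorphisms. In \emph{Proc. ICALP}, 2008.

\bibitem{CM-count} R.~Curticapean and D.~Marx. Complexity of counting subgraphs: only the boundedness of the vertex-cover number counts. In \emph{Proc. FOCS}, 2014.

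\bibitem{CPS} M.~Cygan, J.~Pachocki and A.~Soca{\l}a. The hardness of subgraph isomorphism. arXiv:1504.02876, 2015.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.

\bibitem{Grohe} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM} 54(1), 2007.

\bibitem{LRR} Y.~Li, A.~Razborov and B.~Rossman. On the $\mathrm{AC}^0$ complexity of subgraph isomorphism. \emph{SIAM J. Comput.} 46(3):936--971, 2017.

\bibitem{Lin} B.~Lin. The parameterized complexity of the $k$-biclique problem. \emph{J. ACM} 65(5), 2018.

\bibitem{Nes} J.~Ne\v{s}et\v{r}il. Homomorphisms of derivative graphs. \emph{Discrete Math.} 1(3), 1971.

\bibitem{PV} J.~Plehn and B.~Voigt. Finding minimally weighted subgraphs. In \emph{Proc. WG}, 1990.

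\end{thebibliography}

\end{document}
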